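\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ent}{H}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bits}{\{0,1\}}

\title{A Short Proof of the Quarter Bound for the Binary Deletion Channel
at Deletion Probabilities $d\ge 19/20$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\begin{minipage}{0.9\textwidth}
\centering
\textbf{Disclosure}\par\smallskip
\small This paper was written by an AI system. Its numerical inequalities
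were evaluated without running any program, and no part of it has been
checked in a proof assistant.
\end{minipage}
\end{center}

\begin{abstract}
Soysal proved that the binary deletion channel has capacity
$C(d)\le(1-d)/4$ for $d\ge13/20$, using a potential with $2^{26}$ entries
and $2^{33}$ machine-checked inequalities. We give a short proof of
\emph{part} of that theorem. We obtain all of its conclusions for
$d\ge19/20$, and hence $\limsup_{d\uparrow1}C(d)/(1-d)\le1/4$.
For $13/20\le d<19/20$ we obtain the coefficient $1/3$ but not $1/4$.
Our potential is an explicit function of one number, the probability that
the output begins with a one. Each of the two bounds uses five cost
parameters and a printed table, of twelve and seven rows respectively.
With no table, the same argument gives
$C(d)\le(1-d)\log_2(1+2^{-4d/(1+d)})$ for all $0<d<1$.
\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}

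A word sent through the binary deletion channel loses each of its bits with
probability $d$, independently, and the remaining bits are closed up. The
capacity $C(d)$ is unknown; see~\cite{CR} for a survey. Soysal~\cite{Soysal}
recently proved $C(d)\le(1-d)/4$ for $13/20\le d<1$, together with
finite-block converses, by a very large verified computation.

This paper asks how much of that theorem has a proof that can be printed in
full. As in~\cite{Soysal}, we build the input from right to left and compare
the growth of the output entropy with the growth of an output cost. Our cost
is a sum over runs, and our potential depends only on the law of the first
output bit. The comparison then becomes an inequality in one real variable.
Logarithms are natural unless a base is shown, and rates are in bits.

\begin{theorem}[Capacity and finite-block bounds]\label{thm:main}
Let $(d_0,\alpha)$ be one of the following pairs:
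\[
 \textup{(A)}\ \ \Bigl(\frac{19}{20},\frac14\Bigr),\qquad
 \textup{(B)}\ \ \Bigl(\frac{13}{20},\frac13\Bigr),\qquad
 \textup{(C)}\ \ \Bigl(d_0,\ \log_2\bigl(1+2^{-4d_0/(1+d_0)}\bigr)\Bigr),
 \quad 0<d_0<1.
\]
Then the following hold for all $d\in[d_0,1)$ and $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For any random input $X\in\bits^n$ with output $Y$,
\[
 \frac{I(X;Y)}{n\log2}\le\alpha(1-d)+\frac{\log_2(n+1)}n.
\]
\item For any code of length $n$, rate $R_n$, and average error $P_e$,
\[
 (1-P_e)R_n\le\alpha(1-d)+\frac{\log_2(n+1)+1}n.
\]
\item $C(d)\le\alpha(1-d)$.
\item Codes with lengths $n_j\to\infty$ and errors $P_{e,j}\to0$ have
$\limsup_jR_{n_j}\le\alpha(1-d)$.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{Soysal} is this statement for the pair
$(13/20,1/4)$, with an extra $1/n$ on the right of (i) and (ii).
\textbf{We do not recover that theorem at full strength.} Case (A) contains
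it for $d\ge19/20$. On $13/20\le d<19/20$ our coefficients are larger than
$1/4$. Its high-deletion corollary is recovered completely.

\begin{corollary}\label{cor:limsup}
$\displaystyle\limsup_{d\uparrow1}C(d)/(1-d)\le1/4$.
\end{corollary}
\begin{proof}
By (iii) in case (A), the ratio is at most $1/4$ on $[19/20,1)$.
\end{proof}

\subsection{Relation to earlier work}
Dalai~\cite{Dalai} showed that $C(d)/(1-d)$ converges as $d\uparrow1$, and
Rahmati and Duman~\cite{RD} showed that it is nonincreasing. Computations
with the auxiliary channels of Fertonani and Duman~\cite{FD} bound it by
$0.3745$ for $d\ge0.68$~\cite{RC} and by $0.3578$ for $d\ge0.64$~\cite{PR}.
Cheraghchi~\cite{Cher} proved the analytic bound
$\log_2\frac{1+\sqrt5}2\approx0.694$ for $d\ge1/2$. For comparison, the
coefficient in case (C) tends to $\log_2(5/4)\approx0.322$.
Papailiopoulos~\cite{Pap} obtained $C(0.6)\le0.092933$ by another large
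computation, which gives the coefficient $0.2324$ for all $d\ge0.6$. Our
contribution is therefore a shorter proof and not a new numerical record.

The closest work is~\cite{Soysal}. From it we take the backward cost with
zero padding, the identification of the entropy increment with a mutual
information, and the plan of telescoping at one deletion probability and
then composing channels. All of these steps are proved again below.
Combining a test law with a Bellman inequality goes back at least
to~\cite{HSPKS}, and test laws on run lengths appear in~\cite{DMP,Cher}.
Both~\cite{Soysal} and~\cite{Pap} use bounds that are linear in the unknown
law of the remote output; ours comes from the variational inequality
of~\cite{BA}. The block comparison in Section~\ref{sec:converse} is that
of~\cite{FD}. We have not found the one-variable potential, the use of
Lemma~\ref{lem:binomial}, or the formula in case (C) in earlier work.

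\subsection{Plan of the proof}
Section~\ref{sec:cost} bounds $\Ent(Y)$ above by an expected cost plus a
multiple of the expected length. Section~\ref{sec:increment} shows that a
one-step inequality bounds $\Ent(Y\mid X)$ below by the same expected cost.
Section~\ref{sec:minorant} reduces that inequality to one variable.
Section~\ref{sec:converse} subtracts the two entropy bounds, and
Section~\ref{sec:certificates} supplies the parameters.

\section{Channel model and notation}\label{sec:model}

Write $p=1-d$. The output of a word $x$ is the subsequence obtained by
keeping each bit independently with probability $p$. A code of length $n$
consists of an encoder $\{1,\ldots,M\}\to\bits^n$ and a decoder from output
words to messages. Its rate is $R_n=(\log_2M)/n$, and $P_e$ is its error
probability for a uniform message. The capacity $C(d)$ is the supremum of
the limiting rates of code sequences with $n\to\infty$ and $P_e\to0$.

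We write $h(u)=-u\log u-(1-u)\log(1-u)$. We use the chain rule, data
processing, nonnegativity of relative entropy, and Fano's inequality in the
form $(1-P_e)\log M\le I(X;Y)+\log2$, where $X$ is the transmitted
codeword~\cite[Ch.~2]{CT}.

\section{Run costs and a test law}\label{sec:cost}

For a finite word $y$ and a bit $b$, let $n_b(y)\in\{0,1,\ldots,\infty\}$ be
the number of leading $b$'s in the padded sequence $y000\cdots$. Fix real
numbers $\Delta_0\ge\Delta_1\ge\cdots\ge\Delta_4$, and put
$\Delta_r=\Delta_4$ for $4<r\le\infty$. Define the cost of a word by
\begin{equation}\label{eq:cost}
 F(\varnothing)=0,\qquad F(by)=\Delta_{n_b(y)}+F(y).
\end{equation}
A terminal run of $j$ zeros costs $j\Delta_4$. Any other run of length $r$
costs $f(r)=\Delta_0+\cdots+\Delta_{r-1}$.

\begin{lemma}[Upper bound on entropy]\label{lem:partition}
Suppose that
\begin{equation}\label{eq:kraft}
 S=\sum_{r\ge1}2^{-\alpha r}e^{-f(r)}<1.
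\end{equation}
There is a finite constant $Z$ such that every random word $Y$ of bounded
length satisfies
\[
 \Ent(Y)\le\E F(Y)+(\alpha\log2)\,\E|Y|+\log Z.
\]
\end{lemma}
\begin{proof}
Convergence of the series forces $\beta=2^{-\alpha}e^{-\Delta_4}<1$. Each
word is uniquely $y'0^j$, where $y'$ is empty or ends in a one, and $y'$ is
determined by its list of run lengths. Summing over all finite words,
\[
 Z=\sum_y2^{-\alpha|y|}e^{-F(y)}=\sum_{j\ge0}\beta^j\sum_{k\ge0}S^k<\infty.
\]
The claim says that the relative entropy of the law of $Y$ with respect to
the test law $2^{-\alpha|y|}e^{-F(y)}/Z$ is nonnegative.
\end{proof}

\section{The entropy increment and a one-variable potential}
\label{sec:increment}

Fix $0<d<1$. Given a word $x$ with output $Y$, and a bit $b$, put
\begin{equation}\label{eq:Nu}
 N=n_b(Y),\qquad u=\Prob(N=0).
\end{equation}
Let $B$ be independent of $Y$, with $\Prob(B=1)=p$ and $\Prob(B=0)=d$. The
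output of $bx$ is distributed as the word $Y'$ that equals $bY$ when $B=1$
and $Y$ when $B=0$. Define the \emph{surplus} of this step by
\[
 \sigma(x,b)=\frac1pI(B;B+N)-\E\Delta_N,
\]
with the convention $1+\infty=\infty$.

\begin{lemma}[One step]\label{lem:step}
$\Ent(Y')-\E F(Y')\ge\Ent(Y)-\E F(Y)+p\,\sigma(x,b)$.
\end{lemma}
\begin{proof}
For either value of $B$, the word $Y'$ is an injective function of $Y$, so
$\Ent(Y'\mid B)=\Ent(Y)$. Since $n_b(Y')=B+N$, data processing gives
\[
 \Ent(Y')-\Ent(Y)=I(B;Y')\ge I(B;B+N).
\]
By \eqref{eq:cost}, $\E F(Y')-\E F(Y)=p\,\E\Delta_N$.
\end{proof}

For parameters $\kappa,\gamma\ge0$ define the potential and its drift by
\begin{align}
 \Phi(u)&=\kappa h(u)-\gamma u(1-u),\notag\\
 \delta(u)&=\frac{\Phi(du)-\Phi(u)}p
 =\frac\kappa p\bigl(h(du)-h(u)\bigr)-\gamma u\bigl((1+d)u-1\bigr).
 \label{eq:drift}
\end{align}

\begin{definition}[Certificate]\label{def:certificate}
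The parameters $(\Delta,\kappa,\gamma)$ are a \emph{certificate at $d$} if
\begin{equation}\label{eq:local}
 \sigma(x,b)\ge\delta(u)
\end{equation}
for all words $x$ and bits $b$, with $u$ as in \eqref{eq:Nu}.
\end{definition}

\begin{proposition}[Lower bound on entropy]\label{prop:entropy}
Given a certificate at $d$, the output $Y$ of every fixed word satisfies
$\Ent(Y)\ge\E F(Y)-K$, where $K=\max_{[0,1]}|\Phi|$.
\end{proposition}
\begin{proof}
Let $a(x)$ be the probability that the padded output of $x$ begins with a
one. The padded output of $x$ begins with $1-b$ with probability $u$, and
that of $bx$ does so with probability $du$. Because $\Phi(v)=\Phi(1-v)$, for
either bit $b$ we have
\[
 \Phi(a(bx))-\Phi(a(x))=\Phi(du)-\Phi(u)=p\,\delta(u).
\]
By Lemma~\ref{lem:step} and \eqref{eq:local}, the quantity
$\Ent(Y)-\E F(Y)-\Phi(a(x))$ does not decrease when a bit is prepended to
$x$. It is zero for the empty word.
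\end{proof}

\section{Minorants of the surplus}\label{sec:minorant}

The surplus depends on the law of $N$. We give two lower bounds that depend
only on $u$. The first is used when $u$ is large.

\begin{lemma}[First-bit minorant]\label{lem:first}
We have $\sigma(x,b)-\delta(u)\ge G(u)$, where
\[
 G(u)=\frac{1-\kappa}p\,h(du)+\frac{\kappa-d}p\,h(u)
 +\gamma u\bigl((1+d)u-1\bigr)-\Delta_0u-\Delta_1(1-u).
\]
\end{lemma}
\begin{proof}
The event $B+N=0$ has probability $u$ given $B=0$ and is impossible given
$B=1$. Data processing gives $I(B;B+N)\ge h(du)-d\,h(u)$. Also
$\E\Delta_N\le\Delta_0u+\Delta_1(1-u)$. Now substitute \eqref{eq:drift}.
\end{proof}

The second bound uses one further property of the channel. For an integer
$\ell\ge0$ define
\begin{equation}\label{eq:s}
 s_0=\frac{\ell(\ell+1)}2\Bigl(\frac pd\Bigr)^2,\qquad
 s_1=-\ell\,\frac pd,\qquad s_2=1,\qquad s_r=0\quad(3\le r\le\infty).
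\end{equation}

\begin{lemma}[Binomial constraint]\label{lem:binomial}
$\E s_N\ge0$.
\end{lemma}
\begin{proof}
Condition on which of the bits of $x$ equal to $1-b$ survive. If none
survives and $b=0$, then $N=\infty$ and $s_N=0$. In every other case $N$ is
binomial with parameters $L$ and $p$, where $L$ counts the $b$'s of $x$
before the first surviving $1-b$, or all the $b$'s if none survives. The
conditional mean of $s_N$ is then
\[
 d^L\Bigl(\frac pd\Bigr)^2
 \Bigl(\frac{\ell(\ell+1)}2-\ell L+\frac{L(L-1)}2\Bigr)
 =d^L\Bigl(\frac pd\Bigr)^2\frac{(L-\ell)(L-\ell-1)}2.
\]
A product of two consecutive integers is nonnegative.
\end{proof}

\begin{lemma}[Affine minorant]\label{lem:affine}
Choose $c_1,\ldots,c_4\in(0,1/p)$, $\eta\ge0$, and an integer $\ell\ge0$.
Put $c_0=0$ and $c_r=c_4$ for $4<r\le\infty$, and let
\begin{equation}\label{eq:xi}
 \xi_r=\log c_{r+1}+\frac dp\log\frac{1-pc_r}d-\Delta_r-\eta s_r.
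\end{equation}
If
\begin{equation}\label{eq:row}
 \xi_0\ge\nu\qquad\text{and}\qquad\xi_1,\xi_2,\xi_3,\xi_4\ge\mu,
\end{equation}
then $\sigma(x,b)\ge\nu u+\mu(1-u)$ for all $x$ and $b$.
\end{lemma}
\begin{proof}
Use $q(1\mid r)=pc_r$ and $q(0\mid r)=1-pc_r$ as a trial law for $B$ given
$B+N=r$. It is positive on every pair that can occur, since $B=1$ forces
$B+N\ge1$. The relative entropy of the true conditional law with respect to
$q$ is nonnegative, so
\[
 I(B;B+N)\ge h(p)+\E\log q(B\mid B+N)
 =p\,\E\log c_{N+1}+d\,\E\log\frac{1-pc_N}d.
\]
Thus $\sigma(x,b)\ge\E\xi_N+\eta\,\E s_N\ge\E\xi_N$ by
Lemma~\ref{lem:binomial}. Finally $\xi_r=\xi_4$ for $4<r\le\infty$, so
\eqref{eq:row} gives $\E\xi_N\ge\nu u+\mu(1-u)$.
\end{proof}

\begin{lemma}[Convexity of the drift]\label{lem:convex}
If $\kappa\ge\gamma$, then $\delta$ is convex on $[0,1]$. Hence an affine
function that is at least $\delta$ at both ends of an interval is at least
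$\delta$ throughout it.
\end{lemma}
\begin{proof}
The function $\delta$ is continuous. For $0<u<1$, the formula
$h''(u)=-1/(u(1-u))$ gives
\[
 \delta''(u)=\frac\kappa{u(1-u)(1-du)}-2\gamma(1+d)\ge4\kappa-4\gamma\ge0.
 \qedhere
\]
\end{proof}

\section{From a certificate to a converse}\label{sec:converse}

\begin{theorem}[General converse]\label{thm:generic}
If $(\Delta,\kappa,\gamma)$ is a certificate at $d_0$ and \eqref{eq:kraft}
holds, then conclusions \textup{(i)--(iv)} of Theorem~\ref{thm:main} hold
for $(d_0,\alpha)$.
\end{theorem}
\begin{proof}
Let $d\ge d_0$. Generate $Y$ in two stages. First keep each bit of $X$ with
probability $(1-d)/(1-d_0)$, obtaining $X'$, and then apply the channel with
parameter $d_0$ to $X'$. Proposition~\ref{prop:entropy}, applied to each
value of $X'$, gives
\[
 \Ent(Y\mid X)\ge\Ent(Y\mid X,X')=\Ent(Y\mid X')\ge\E F(Y)-K.
\]
Subtract this from Lemma~\ref{lem:partition}. Since $\E|Y|=(1-d)n$,
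\begin{equation}\label{eq:constant}
 I(X;Y)\le(\alpha\log2)(1-d)n+K+\log Z.
\end{equation}

To remove $K+\log Z$, take $m$ independent copies $(X_i,Y_i)$ of $(X,Y)$ and
form the concatenations $X^*$ and $Y^*$. Then $Y^*$ is the channel output of
$X^*$. The list $(Y_1,\ldots,Y_m)$ is determined by $Y^*$ and the $m$
lengths $|Y_i|\in\{0,\ldots,n\}$, so
\[
 m\,I(X;Y)\le I(X^*;Y^*)+m\log(n+1).
\]
Apply \eqref{eq:constant} at length $mn$, divide by $m$, and let
$m\to\infty$. This proves (i). Fano's inequality turns (i) into (ii).
Dividing (ii) by $1-P_{e,j}\to1$ gives (iv), and (iv) implies (iii).
\end{proof}

\section{The certificates and completion of the proof}\label{sec:certificates}

\subsection{A certificate in closed form}

\begin{proposition}\label{prop:closed}
For $0<d<1$, the parameters
\[
 \kappa=1,\qquad\gamma=\frac{4\log2}{1+d},\qquad
 \Delta_0=d\gamma,\qquad\Delta_1=\cdots=\Delta_4=0
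\]
are a certificate at $d$. They satisfy \eqref{eq:kraft} for every
$\alpha>\log_2(1+2^{-4d/(1+d)})$.
\end{proposition}
\begin{proof}
In Lemma~\ref{lem:first} we get $G(u)=h(u)-(4\log2)\,u(1-u)$. This is
nonnegative by a standard estimate: with $t=1-2u$,
\[
 \log2-h(u)=\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)}
 \le t^2\sum_{k\ge1}\frac1{2k(2k-1)}=t^2\log2.
\]
The sum in \eqref{eq:kraft} is $S=2^{-4d/(1+d)}/(2^\alpha-1)$.
\end{proof}

\subsection{Two numerical certificates}
All decimal parameters in this subsection are exact. We use the following
values.
\[
\begin{array}{c|cc|ccccc|cc}
 &d&\alpha&\Delta_0&\Delta_1&\Delta_2&\Delta_3&\Delta_4&\kappa&\gamma\\\hline
 \text{(A)}&0.95&1/4&0.946&0.54&0.33&0.25&-0.008&0.9&0.62\\
 \text{(B)}&0.65&1/3&0.816&0.45&0.27&0.17&-0.01&0.825&0.76
\end{array}
\]

\begin{proposition}\label{prop:concrete}
Each of these parameter sets satisfies \eqref{eq:kraft} and is a certificate
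at its value of $d$.
\end{proposition}
\begin{proof}
\emph{Step 1: the sum $S$.} With $z=2^{-\alpha}$,
\[
 e^{\Delta_0}S=z+z^2e^{-\Delta_1}+z^3e^{-\Delta_1-\Delta_2}
 +\frac{z^4e^{-\Delta_1-\Delta_2-\Delta_3}}{1-ze^{-\Delta_4}}.
\]
Rounding each term upward, this is at most
\begin{align*}
 \text{(A)}\quad&0.8409+0.4121+0.2492+1.0709<2.575<e^{0.946},\\
 \text{(B)}\quad&0.7938+0.4017+0.2434+0.8218<2.261<e^{0.816}.
\end{align*}
So $S<1$ in both cases. It remains to prove \eqref{eq:local}.

\smallskip
\emph{Step 2: case \textup{(A)} with $u\ge0.78$.} The function in
Lemma~\ref{lem:first} is
\[
 G(u)=2h(0.95u)-h(u)+0.62u(1.95u-1)-0.946u-0.54(1-u).
\]
Put $v=1-u$. The Cauchy--Schwarz inequality gives
$2/(v+\frac1{19})\le1/v+19(\sqrt2-1)^2<1/v+3.26$. Therefore, on $[0.78,1)$,
\[
 G''(u)=\frac1u\Bigl(\frac1v-\frac2{v+1/19}\Bigr)+2.418
 \ge2.418-\frac{3.26}{0.78}>-2.
\]
We have $G(0.88)>0.0189$ and $|G'(0.88)|<0.001$. Since $|u-0.88|\le0.12$,
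Taylor's theorem gives $G(u)\ge0.0189-0.00012-0.0144>0$ on $[0.78,1]$.

\smallskip
\emph{Step 3: case \textup{(B)} with $u\ge0.62$.} Now
\[
 G(u)=\tfrac12h(0.65u)+\tfrac12h(u)+0.76u(1.65u-1)-0.816u-0.45(1-u).
\]
From $h''\le-4$ we get $G''\le-0.845-2+2.508<0$. The endpoint values are
$G(0.62)>0.003$ and $G(1)>0.001$, so $G>0$ on $[0.62,1]$.

\smallskip
\emph{Step 4: the remaining values of $u$.} Use Table~\ref{tab:A} in case
(A) and Table~\ref{tab:B} in case (B). Row $j$ lists a point $u_j$, a number
$\bar\delta_j$, and data for Lemma~\ref{lem:affine}. Substitution verifies
three facts for each row other than the closing row $u_j=0$, where
$\delta(0)=0$:
\begin{enumerate}[label=(\alph*)]
\item the five inequalities \eqref{eq:row} hold, each with margin greater
than $5\cdot10^{-5}$;
\item $\delta(u_j)\le\bar\delta_j$, by \eqref{eq:drift};
\item $\nu u+\mu(1-u)$ is at least $\bar\delta_j$ at $u=u_j$ and at least
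$\bar\delta_{j+1}$ at $u=u_{j+1}$.
\end{enumerate}
Seven-place logarithms suffice for (a) and (b), and (c) is exact decimal
arithmetic. For example, in the row $u_j=0.038$ of Table~\ref{tab:A},
formula \eqref{eq:xi} gives, to within $10^{-5}$,
\[
 (\xi_0,\ldots,\xi_4)=(-1.65680,\,-0.02696,\,-0.02709,\,-0.02716,\,-0.02722),
\]
to be compared with $\nu=-1.657$ and $\mu=-0.0273$. The two comparisons in
(c) are $-0.0892286\ge-0.0895$ and $-0.0680425\ge-0.0682$.

By (a) and Lemma~\ref{lem:affine}, $\sigma(x,b)\ge\nu u+\mu(1-u)$. By (b),
(c), and Lemma~\ref{lem:convex}, this is at least $\delta(u)$ on
$[u_{j+1},u_j]$. These intervals cover $[0,0.78]$ in case (A) and $[0,0.62]$
in case (B).
\end{proof}

\begin{table}[htbp]\centering\small
\caption{Affine minorants in case (A). When $\eta=0$, the value of $\ell$ is
irrelevant.}\label{tab:A}
\smallskip
\begin{tabular}{lr|llllll|rr}
\toprule
$u_j$&$\bar\delta_j$&$c_1$&$c_2$&$c_3$&$c_4$&$\eta$&$\ell$&$\nu$&$\mu$\\
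\midrule
0.78 &$ 0.5599$&3.13 &3.35 &3.47 &3.7  &0   &--&$ 1.1690$&$-1.5960$\\
0.67 &$ 0.2548$&2.212&2.463&2.615&2.85 &0   &--&$ 0.8220$&$-0.8920$\\
0.55 &$ 0.0473$&1.656&1.941&2.119&2.36 &0   &--&$ 0.5325$&$-0.5450$\\
0.43 &$-0.0830$&1.284&1.604&1.804&2.05 &0   &--&$ 0.2780$&$-0.3545$\\
0.32 &$-0.1531$&1.003&1.36 &1.581&1.83 &0   &--&$ 0.0310$&$-0.2365$\\
0.22 &$-0.1791$&0.712&1.122&1.368&1.62 &0   &--&$-0.3120$&$-0.1400$\\
0.12 &$-0.1612$&0.433&0.913&1.186&1.44 &0   &--&$-0.8090$&$-0.0727$\\
0.06 &$-0.1171$&0.337&0.742&1.085&1.34 &0.05&55&$-1.2730$&$-0.0426$\\
0.038&$-0.0895$&0.313&0.617&1.024&1.28 &0.1 &61&$-1.6570$&$-0.0273$\\
0.025&$-0.0682$&0.283&0.556&0.983&1.24 &0.11&70&$-1.9920$&$-0.0185$\\
0.017&$-0.0522$&0.25 &0.485&0.943&1.2  &0.13&76&$-2.4120$&$-0.0110$\\
0.01 &$-0.0354$&0.195&0.379&0.869&1.127&0.14&98&$-3.4900$&$0$\\
0    &$0$      &     &     &     &     &    &  &         &\\
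\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]\centering\small
\caption{Affine minorants in case (B).}\label{tab:B}
\smallskip
\begin{tabular}{lr|llllll|rr}
\toprule
$u_j$&$\bar\delta_j$&$c_1$&$c_2$&$c_3$&$c_4$&$\eta$&$\ell$&$\nu$&$\mu$\\
\midrule
0.62 &$ 0.0131$&1.35 &1.54 &1.65 &1.77 &0   &--&$ 0.284$&$-0.414$\\
0.42 &$-0.1237$&1.07 &1.32 &1.46 &1.6  &0   &--&$ 0.051$&$-0.245$\\
0.27 &$-0.1661$&0.827&1.148&1.32 &1.47 &0   &--&$-0.207$&$-0.147$\\
0.15 &$-0.1573$&0.56 &0.98 &1.19 &1.35 &0   &--&$-0.596$&$-0.078$\\
0.07 &$-0.1146$&0.418&0.825&1.098&1.26 &0.03&6 &$-1.072$&$-0.040$\\
0.035&$-0.0766$&0.339&0.697&1.03 &1.2  &0.06&7 &$-1.586$&$-0.020$\\
0.017&$-0.0471$&0.27 &0.522&0.937&1.115&0.09&10&$-2.761$&$0$\\
0    &$0$      &     &     &     &     &    &  &        &\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cases (A) and (B) follow from Proposition~\ref{prop:concrete} and
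Theorem~\ref{thm:generic}. In case (C), Proposition~\ref{prop:closed} and
Theorem~\ref{thm:generic} give (i)--(iv) for every $\alpha$ above the stated
value. Let $\alpha$ decrease to that value.
\end{proof}

\section{Limitations and further work}\label{sec:discussion}

No window of the input is enumerated in this proof. The probability $u$ has
the exact update $u\mapsto du$, and Lemmas~\ref{lem:first}
and~\ref{lem:affine} absorb all remaining dependence on the input word.

This economy has three costs. The test law treats run lengths as
independent. Lemma~\ref{lem:step} ignores what the output beyond its first
run reveals about $B$. The potential records nothing about the law of $N$
except $u$. The six-bit contexts of~\cite{Soysal} retain some of each kind
of information.

We have not shown that the threshold $19/20$ or the coefficient $1/3$ is the
best this method allows. We were unable to reach $1/4$ at $d=13/20$ with it.
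For $13/20\le d<19/20$, the only proofs of the quarter bound known to us
remain the computations of~\cite{Soysal} and~\cite{Pap}.

\end{document}
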